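\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\BB}{\mathbb}
\newcommand{\mcl}{\mathcal}
\newcommand{\ep}{\epsilon}
\newcommand{\bdy}{\partial}
\newcommand{\dH}{\dim_{\mathcal H}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{The SLE dimension transformation formula for all $\kappa$,\\ all times, and all conformal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gwynne, Holden, and Miller computed the Hausdorff dimension of the image of a deterministic Borel set under the inverse Loewner map of an SLE$_\kappa$ at a fixed time, for $\kappa\neq4$. They asked whether their formula holds for $\kappa=4$, and whether it holds for all times and all conformal maps at once. We show that for chordal, radial, and whole-plane SLE$_\kappa$ and every $\kappa>0$, the formula a.s.\ holds simultaneously for all times, all complementary components, and all conformal maps onto these components. For $\kappa\neq4$ it even holds simultaneously for the images of the set under all $C^\infty$ diffeomorphisms. This last statement is sharp: it is false for $\kappa=4$, and it is false for every $\kappa$ if $C^\infty$ is replaced by $C^k$ with $k$ finite.
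\end{abstract}

\section{Introduction}

\subsection{Overview}

The Schramm--Loewner evolution SLE$_\kappa$ \cite{schramm} is the random planar curve singled out by conformal invariance and the domain Markov property. A good deal is known about its roughness. Its dimension is $(1+\kappa/8)\wedge2$ \cite{rs,beffara}, and for $\kappa<8$ its natural parameterization multiplies the dimension of every set of times by this number \cite{zhan-uniform}. The conformal maps onto its complementary components are less homogeneous. They have a non-trivial multifractal spectrum, which was predicted in \cite{dup} and computed in \cite{gms}. They are H\"older continuous for $\kappa\ne4$ \cite{rs}, while for $\kappa=4$ their modulus of continuity is $(\log\delta^{-1})^{-1/3+o(1)}$ \cite{kms}.

Gwynne, Holden, and Miller \cite{ghm} showed that for $\kappa\neq4$ these maps send a deterministic set $Y\subset\BB R$ of dimension $d$ to a subset of the curve with an explicit dimension $\Phi_\kappa(d)$. Their Theorem~1.1 treats the inverse centered Loewner map at one fixed time. Their Theorem~1.2 treats Lebesgue almost every conformal map onto a complementary component of the whole curve. As they point out, multifractality prevents the formula from holding for all $Y$ simultaneously. They ask whether, for a fixed $Y$, there are exceptional times or exceptional conformal maps, and what happens when $\kappa=4$ \cite[Section 3, Problems 2 and 3]{ghm}. We will show that for SLE$_\kappa$ there are no exceptional times or maps, for any $\kappa>0$.

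We keep the main idea of \cite{ghm}. Sheffield's coupling \cite{zipper} of SLE with the Gaussian free field (GFF) allows one to compare both $Y$ and its image with a common dimension coming from Liouville quantum gravity (LQG). The KPZ formulas used for this in \cite{ghm}, namely those of \cite{rv,ghm-kpz}, concern a single set independent of the field. The same is true of the critical KPZ formula of \cite{drsv}. Our proof differs in two ways.

First, we do not use the quantum length measure or the peanosphere. We work with averages of the field over Whitney balls, which transform in a simple way for every $\kappa$; a related use of the coupling appears in \cite{gms}. For $\kappa=4$, H\"older continuity is replaced by a logarithmic John-type estimate. We prove it with the many-to-one and barrier methods for branching random walks \cite{shi}.

Second, we prove KPZ-type estimates on $\BB R$ which hold simultaneously for the images of $Y$ under a large class of maps. The lower bound adapts the spatially independent martingales of Shmerkin and Suomala \cite{ss}. For the upper bound, we show that by choosing a map from a finite-dimensional class one can spoil a covering of $Y$ only in boundedly many places among all the scales between $2^{-N}$ and $2^{-2N}$. This is sparse enough to be negligible even for a map with a logarithmic modulus of continuity.

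\subsection{Main results}

For $\kappa>0$ and $d\in[0,1]$, the function found in \cite{ghm} is
\begin{equation}\label{eqn-phi}
\Phi_\kappa(d):=\frac1{32\kappa}\Big(4+\kappa-\sqrt{(4+\kappa)^2-16\kappa d}\Big)\Big(12+3\kappa+\sqrt{(4+\kappa)^2-16\kappa d}\Big).
\end{equation}
We consider chordal curves from $0$ to $\infty$ in $D=\BB H$, radial curves from $1$ to $0$ in $D=\BB D$, and whole-plane curves from $0$ to $\infty$ in $D=\BB C\cup\{\infty\}$, all parameterized by capacity. For $t\le\infty$ we write $\eta_t$ for the closed range of the curve $\eta$ up to time $t$. A conformal map from $\BB H$ onto a component of $D\setminus\eta_t$ extends continuously to $\BB R$, and we always use this extension. We set $\dH\emptyset=0$.

\begin{thm}\label{thm-main}
Let $\kappa>0$, let $\eta$ be a chordal, radial, or whole-plane SLE$_\kappa$, and let $Y\subset\BB R$ be a deterministic Borel set. Almost surely, for every $t\le\infty$, every connected component $U$ of $D\setminus\eta_t$, and every conformal map $g$ from $\BB H$ onto $U$,
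\begin{equation}\label{eqn-main}
\dH\big(g(Y)\cap\eta_t\big)=\Phi_\kappa\Big(\dH\big(Y\cap g^{-1}(\eta_t)\big)\Big).
\end{equation}
In particular, $\dH g(Y)=\Phi_\kappa(\dH Y)$ whenever $g(Y)\subset\eta_t$.
\end{thm}

Taking $\kappa\neq4$, a single $t$, and a single $g$ gives \cite[Theorem 1.1]{ghm}. There is also a version for the processes with force points considered in \cite[Theorem 1.2]{ghm}.

\begin{thm}\label{thm-rho}
Let $\kappa>0$, and suppose that one of the following holds.
\begin{itemize}
\item $\eta$ is a chordal SLE$_\kappa(\rho^L;\rho^R)$ with $\rho^L,\rho^R>-2$ and force points $0^-,0^+$, and $\Sigma=\bdy D$.
\item $\eta$ is a whole-plane SLE$_\kappa(\rho)$ with $\rho>-2$, and $\Sigma$ is the set of points visited by $\eta$ at times when its driving function collides with the force point.
\end{itemize}
Then Theorem~\ref{thm-main} holds for $\eta$, with $\eta_t\setminus\Sigma$ in place of $\eta_t$ on both sides of \eqref{eqn-main}.
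\end{thm}

If the weights are at least $\kappa/2-2$, then only the endpoints of $\eta$ can lie in $\Sigma$, so nothing is lost. For smaller weights we make no claim about the points of $\Sigma$, which the statement of \cite[Theorem 1.2]{ghm} does not exclude.

Varying $g$ amounts to moving $Y$ by a M\"obius transformation which may depend on $\eta$. Away from the critical parameter one can move $Y$ much more freely.

\begin{thm}\label{thm-smooth}
If $\kappa\neq4$, then a.s.\ the conclusions of Theorems~\ref{thm-main} and~\ref{thm-rho} hold with $\varphi(Y)$ in place of $Y$, simultaneously for all $C^\infty$ diffeomorphisms $\varphi$ of $\BB R$.
\end{thm}

Both hypotheses of Theorem~\ref{thm-smooth} are needed.

\begin{thm}\label{thm-sharp}
Let $\eta$ be a chordal SLE$_\kappa$, fix $t\in(0,\infty)$, and let $f_t$ be the centered Loewner map.
\begin{enumerate}[(a)]
\item For each $\kappa>0$ and each integer $k\geq1$ there is a deterministic Borel set $Y$ such that a.s.\ some $C^k$ diffeomorphism $\varphi$ of $\BB R$ satisfies $\dH(f_t^{-1}(\varphi(Y))\cap\eta_t)>\Phi_\kappa(\dH Y)$.
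\item For $\kappa=4$ there is a deterministic Borel set $Y$ of dimension zero such that a.s.\ some $C^\infty$ diffeomorphism $\varphi$ of $\BB R$ satisfies $\dH(f_t^{-1}(\varphi(Y))\cap\eta_t)>0=\Phi_4(0)$.
\end{enumerate}
\end{thm}

\begin{remark}
We will use the following form of \eqref{eqn-phi}. Put
\[
Q:=\frac2{\sqrt\kappa}+\frac{\sqrt\kappa}2,\qquad a_*:=\frac2{\sqrt\kappa}\wedge\frac{\sqrt\kappa}2,\qquad\lambda(a):=a(Q-a).
\]
Then $a_*\le1\le Q/2$, with equality exactly when $\kappa=4$. The function $\lambda$ is an increasing bijection from $[0,a_*]$ to $[0,1]$, and
\begin{equation}\label{eqn-param}
\Phi_\kappa(\lambda(a))=aQ-a^2/2=\lambda(a)+a^2/2,\qquad a\in[0,a_*].
\end{equation}
So $\Phi_\kappa$ is continuous and increasing, $\Phi_\kappa(1)\le3/2$, and $\Phi_\kappa(d)=d+O(d^2)$ as $d\to0$.
\end{remark}

\subsection{SLE/LQG background}\label{sec-background}

All of the above processes are continuous curves, including at their endpoints \cite{rs,lsw,lawler,ig1,ig4}. For a finite time $u$, let $H_u$ be the component of $D\setminus\eta_u$ which contains the target point (on its boundary, in the chordal case). Let $f_u:H_u\to\BB H$ be the centered Loewner map in the chordal case. In the other cases let it be the conformal map which sends the tip to $0$ and the target to $i$. The free-boundary GFF on $\BB H$ is normalized to have covariance $-\log|z-w|-\log|z-\bar w|$, modulo additive constant. We write $h_r(w)$ for the average of a field $h$ on $\bdy B(w,r)$. We will use the following facts, of which the first three concern chordal SLE$_\kappa$ with any $\kappa>0$.

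\begin{enumerate}[(F1)]
\item Fix $t$ and put $F=f_t^{-1}$. Let $h$ be an independent free-boundary GFF plus $\frac2{\sqrt\kappa}\log|\cdot|$. Then $h\circ F+Q\log|F'|$ has the law of $h$, modulo additive constant \cite[Theorem 1.2]{zipper}.

\item Fix $t$. Almost surely, for each compact subset of $\BB H$, at most $r^{-\Phi_\kappa(1)-o(1)}$ Whitney squares of $H_t$ of side at least $r$ meet this set. Here $\Phi_\kappa(1)=1+(\kappa/8)\wedge(2/\kappa)$. This follows from the bound on the expected covering number of the trace in \cite[Section 8.1]{rs} for $\kappa\le4$, and from the bound on Whitney sums in \cite[Section 8.2]{rs} for $\kappa>4$.

\item Almost surely, for every finite $t$ the closure of $\bdy H_t\cap\BB H$ meets $\BB R$ in at most three points. This is clear for $\kappa\le4$. For $\kappa>4$ and rational $x\ne0$, the hull at the time when $x$ is swallowed is bounded by a crosscut separating the open interval between $0$ and $x$ from $\infty$ \cite[Proposition 1.1 and Theorem 1.1]{zhan-duality}. So the only possible points are $0$ and the two ends of the base of the hull.

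\item The set of boundary points which a conformal map sends to a given point has zero logarithmic capacity, hence dimension zero (Beurling's theorem, see \cite[Chapter 9]{pom}).

\item Let $h$ be as in (F1), let $\Gamma\subset\BB H$ be a deterministic analytic set, and let $a>0$ with $a^2/2<\dH\Gamma$. Almost surely, the set of $w\in\Gamma$ which are \emph{$a$-thick}, meaning that $h_r(w)/\log r^{-1}\to a$, has dimension at least $\dH\Gamma-a^2/2$. This is \cite[Theorem 4.1]{ghm-kpz}, applied to compact subsets of $\Gamma$ and to the zero-boundary part of $h$ in a surrounding domain.

\item Almost surely, $h_r(w)-h_r(w')=o(\log r^{-1})$ as $r\to0$, uniformly over $w,w'$ in a compact subset of $\BB H$ with $|w-w'|\le r\log^5r^{-1}$. Indeed, this difference has variance $O(\log\log r^{-1})$. So the claim holds on a polynomially fine grid by a union bound, and everywhere by the modulus of continuity in \cite[Proposition 2.1]{hmp}.

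\item Let $\eta$ be any of our processes. If $u$ is not a collision time with a force point, let $2R_u$ be the minimum of $1$ and the distances from $0$ to the images of the force points under $f_u$. Let $T_u$ be the first time after $u$ at which $f_u(\eta)$ leaves $B(0,R_u)$. For fixed $u$, the conditional law of $f_u(\eta|_{[u,T_u]})$ given the past is absolutely continuous, modulo parameterization, with respect to that of a chordal SLE$_\kappa$ stopped on leaving this ball. This follows from \cite[Theorem 3]{sw} and Girsanov's theorem. By continuity of the driving processes, if a finite time $\sigma$ is not a collision time then $T_u>\sigma$ for all $u<\sigma$ close to $\sigma$.
\end{enumerate}

\section{Proofs}

Constants $C,c>0$ may change from line to line, and may be random in almost sure statements. A collection of sets \emph{covers a set infinitely often} if each point of the set lies in infinitely many of its members. If the $\alpha$th powers of the diameters of the members are summable, then the set has dimension at most $\alpha$.

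\subsection{Quantum sizes of dyadic intervals}\label{sec-sizes}

We use a standard decomposition of the GFF into independent layers with finite range of dependence; compare \cite{drsv}. Let $\mathsf k$ be a smooth, radial, non-negative, positive definite function on $\BB C$, supported in $B(0,1)$, with $\mathsf k(0)=1$. For $j\in\BB Z$ let $\xi_j$ be independent smooth centered Gaussian fields on $\overline{\BB H}$ with covariances
\[
\mathsf K_j(z-w)+\mathsf K_j(z-\bar w),\qquad \mathsf K_j(z):=\int_{2^{-j}}^{2^{1-j}}\mathsf k(z/u)\,\frac{du}u .
\]
Put $\Xi:=\sum_{j\ge1}\xi_j$ and $Z_n:=\sum_{j=1}^n\xi_j$. The integral $\int_0^\infty(\mathsf k(z/u)-1_{u>1})\,du/u$ equals $-\log|z|$ plus a constant. Hence the sum of $\Xi$ and the continuous function $\sum_{j\le0}(\xi_j-\xi_j(0))$ is a free-boundary GFF.

For real $x$, the sequence $(Z_n(x))_{n\geq 0}$ is a Gaussian random walk with step variance $2\log2$. The field $\xi_j$ has the law of $\xi_0(2^j\cdot)$ and is stationary under real translations. A dyadic interval $I$ of \emph{level} $n=n(I)\ge0$ is a half-open dyadic interval of length $|I|=2^{-n}$. The restrictions of $(\xi_j)_{j>n}$ to the vertical strips over pairwise non-adjacent intervals of level $n$ are independent.

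Let $x_I$ be the midpoint of $I$ and let $z_I:=x_I+i|I|$. Fix a smooth radial probability density supported in the unit disk, and let $\chi_I$ be its rescaled copy on $B(z_I,|I|/4)$. These balls are disjoint. Define
\[
X_I:=(\Xi,\chi_I),\qquad q_I:=|I|^Qe^{X_I},\qquad q_I^*:=\sup_{I'\subset I}q_{I'} .
\]
We think of $q_I$ as the quantum size of $I$. If $I$ has level $n$, $I'\subset I$, and $x\in I$, then
\begin{equation}\label{eqn-cov}
\Cov(X_I,X_{I'})=2n\log2+O(1),\qquad\Var(X_I-Z_n(x))=O(1),
\end{equation}
since the $j$th layer contributes $O(2^{-|j-n|})$ to each error term. Almost surely, uniformly on bounded sets, for $z\in I\times[0,2|I|]$, $x\in\BB R$, and $0\le m\le n$, $n\geq1$,
\begin{equation}\label{eqn-unif}
|\nabla\xi_n|=O(2^n\sqrt n),\qquad X_I=Z_n(z)+O(\sqrt n),\qquad|Z_n(x)-Z_m(x)|\le2\sqrt{n(n-m)}+O(\sqrt n).
\end{equation}
The first bound follows from Gaussian tails and a union bound over squares of side $2^{-n}$. The other two hold at the midpoints $x_I$ by a union bound, and then everywhere by the first.

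The next lemma concerns $S_I:=X_I+2\log|I|$, which behaves like a critically normalized branching random walk. Note that $q_I=|I|^{Q-2}e^{S_I}\le e^{S_I}$.

\begin{lem}\label{lem-brw}
The following hold for dyadic intervals $I\subset[0,1)$, and hence for those in any bounded interval.
\begin{enumerate}[(i)]
\item $\BB P(\sup_IS_I>u)\le Cu^3e^{-u}$ for $u\ge1$. In particular, $\BB E(q^*_{[0,1)})^a<\infty$ for $a\in(0,1)$.
\item Almost surely, $S_I\le-\frac14\log n(I)$ for all but finitely many $I$.
\item Almost surely, for all large integers $M$, no point lies in more than $M^4$ intervals $I$ with $S_I\ge-M$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $I$ have level $n$ and ancestors $I_0\supset\dots\supset I_n=I$. Let $\BB P_I$ be the probability measure with density proportional to $e^{S_I}$. Since $\BB Ee^{S_I}\le C2^{-n}$,
\begin{equation}\label{eqn-tilt}
\BB P(A)\le C2^{-n}e^{-v}\,\BB P_I(A)\qquad\text{for each event }A\subset\{S_I\ge v\}.
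\end{equation}
By the Cameron--Martin formula and \eqref{eqn-cov}, the $\BB P_I$-law of $(S_{I_k})_{k\le n}$ is the $\BB P$-law of $(Z_k(x_I)+e_k)_{k\le n}$, where the $e_k$ are Gaussian with bounded means and variances. We have $\max_k|e_k|\le M$ except with probability $C(n+1)e^{-cM^2}$.

The ballot estimate \cite[Appendix A]{shi} says that for $M\geq 1$ our walk stays below $M$ for $n$ steps and ends above $M-y$ with probability at most $CM(1+y)^2n^{-3/2}$. Conditioning on the last step gives
\[
\BB P\Big(\max_{k<n}Z_k(x_I)\le2M,\ Z_n(x_I)\ge-2M\Big)\le CM^3n^{-3/2}.
\]
Summing \eqref{eqn-tilt} over $I$, we get for $n,M\ge1$ and $v\ge-M$
\begin{equation}\label{eqn-barrier}
\BB P\Big(\exists I\text{ of level }n:\ S_I\ge v,\ \max_{k<n}S_{I_k}\le M\Big)\le Ce^{-v}\big(M^3n^{-3/2}+ne^{-cM^2}\big).
\end{equation}
For (i), consider the first level at which $u$ is exceeded, and sum \eqref{eqn-barrier} over $n$ with $v=u$ and $M=u+\log n$. Level $0$ is covered by \eqref{eqn-tilt}. For (ii), take $v=-\frac14\log n$ and $M=\log n$. The bounds are summable, and by (i) the condition on the ancestors a.s.\ holds for all large $n$.

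Suppose that (iii) fails for a large $M$. By (i) and (ii) there is then an $I$ of level $n\le e^{4M}$ such that $S_I\ge-M$, all the $S_{I_k}$ are at most $M$, and more than $M^4$ of them are at least $-M$. When $\max_k|e_k|\le M$, the corresponding walk visits $[-2M,2M]$ more than $M^4$ times before it exceeds $2M$. From any point of this interval, the walk exceeds $2M$ within $M^2$ steps with probability at least $c$. By the strong Markov property, our event has $\BB P_I$-probability at most $(1-c)^{M^2}+Ce^{4M-cM^2}$. By \eqref{eqn-tilt}, the probability that it occurs for some $I$ is at most $Ce^{9M-cM^2}$, which is summable.
\end{proof}

\subsection{KPZ estimates which are uniform over a class of maps}\label{sec-kpz}

A \emph{rational interval} is a compact interval with distinct rational endpoints.

\begin{defn}\label{def-class}
A \emph{family} is a set $\mcl F$ of $L$-bi-Lipschitz maps $J\to[-L,L]$, for some $L$ and some rational interval $J$. We write $\mcl N(\mcl F,\ep)$ for the smallest size of an $\ep$-net of $\mcl F$ in the uniform norm. A class of maps is
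\begin{itemize}
\item \emph{finite-dimensional} if it is a countable union of families with $\log\mcl N(\mcl F,\ep)=O(\log\ep^{-1})$;
\item \emph{small} if for every $\delta>0$ it is a countable union of families with $\log\mcl N(\mcl F,\ep)=O(\ep^{-\delta})$.
\end{itemize}
A class is \emph{admissible} if $\kappa=4$ and it is finite-dimensional, or if $\kappa\ne4$ and it is small. We always include in a class the restrictions of its members to rational intervals.
\end{defn}

Finite-dimensional classes are small. The real M\"obius maps form a finite-dimensional class, and so do the compositions of maps from two finite-dimensional classes. The $C^\infty$ maps with non-vanishing derivative form a small class, because a bounded set in $C^k(J)$ has $\log\mcl N=O(\ep^{-1/k})$ \cite{kt}.

Fix a Borel set $Y\subset\BB R$. For a map $\varphi$ with domain $J$, write
\[
Y_\varphi:=\varphi(Y\cap J),\qquad d_J:=\dH(Y\cap J).
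\]
We first show that each of the sets $Y_\varphi$ contains many thick points.

\begin{prop}\label{prop-thick}
Fix a small class and $a>0$. Almost surely, for every $\varphi:J\to\BB R$ in the class with $d_J>a^2$,
\[
\dH\big\{x\in Y_\varphi:\ Z_n(x)=(2a+o(1))\,n\log2\text{ as }n\to\infty\big\}\ge d_J-a^2 .
\]
\end{prop}

\begin{proof}
Fix $J$ and $s,\beta>0$ with $s+a^2+2\beta<d_J$. It suffices to prove the lower bound $s$ for all members of a family $\mcl F$ with domain $J$ and $\log\mcl N(\mcl F,\ep)=O(\ep^{-\beta/5})$. By Frostman's lemma there is a probability measure $\mu$ on a compact subset of $Y\cap J$ with $\mu(A)\le C|A|^{s+a^2+2\beta}$ for all intervals $A$. For $k\ge1$ let
\[
\Delta_k(x):=Z_{k^2}(x)-Z_{(k-1)^2}(x)-2a(2k-1)\log2,\qquad\omega_k(x):=c_k(1-|\Delta_k(x)|)_+ ,
\]
where $c_k\ge1$ is chosen so that $\BB E\omega_k(x)=1$. The Gaussian density gives $c_k=2^{(a^2+o(1))(2k-1)}$. For $0\le j\le k$ put
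\[
W_{j,k}:=\prod_{j<i\le k}\omega_i\le2^{(a^2+o(1))k^2},\qquad M_{j,k}(\varphi,A):=\int_AW_{j,k}(\varphi(y))\,\mu(dy).
\]
We claim that a.s., for all large $k$,
\begin{equation}\label{eqn-sqrt}
\Big|\sqrt{M_{j,k}(\varphi,A)}-\sqrt{M_{j,k-1}(\varphi,A)}\Big|\le2^{-sk^2/2}
\end{equation}
whenever $j<k$, $\varphi\in\mcl F$, and $A$ is either $J$ or a dyadic interval of level at most $k^2$.

Fix $j,\varphi,A$ and condition on the first $(k-1)^2$ layers. For a dyadic interval $P$ of level $(k-1)^2$ let
\[
m_P:=M_{j,k-1}(\varphi,A\cap\varphi^{-1}P)\le2^{-(s+2\beta-o(1))k^2}.
\]
The difference $M_{j,k}(\varphi,A)-M_{j,k-1}(\varphi,A)$ is the sum over $P$ of the variables $M_{j,k}(\varphi,A\cap\varphi^{-1}P)-m_P$. These are centered and bounded by $c_km_P$. They are independent as $P$ runs over the even intervals, and also as $P$ runs over the odd ones. Since
\[
\sum_Pc_k^2m_P^2\le2^{-(s+2\beta-o(1))k^2}M_{j,k-1}(\varphi,A),
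\]
Hoeffding's inequality shows that, for large $k$,
\[
|M_{j,k}(\varphi,A)-M_{j,k-1}(\varphi,A)|\le\tfrac12\,2^{-sk^2/2}\sqrt{M_{j,k-1}(\varphi,A)}
\]
except with probability $4\exp(-2^{\beta k^2})$. This inequality implies \eqref{eqn-sqrt} with an extra factor $\frac12$.

Now take a union bound over $j$, over the $O(2^{k^2})$ intervals $A$ which meet $J$, and over a $2^{-4k^2}$-net of $\mcl F$, which has $\exp(O(2^{4\beta k^2/5}))$ elements. The total failure probability is summable in $k$. By \eqref{eqn-unif} and since $a<1$, for large $k$ the functions $W_{j,k}$ and $W_{j,k-1}$ are $2^{2k^2}$-Lipschitz on $[-L,L]$. So replacing $\varphi$ by the nearest element of the net changes each square root in \eqref{eqn-sqrt} by at most $2^{-k^2}$. This proves the claim.

Choose a random $j$ so large that \eqref{eqn-sqrt} holds for all $k>j$ and $\sum_{k>j}2^{-sk^2/2}\le\frac12$. Let $\varphi\in\mcl F$. Since $M_{j,j}(\varphi,J)=1$, the measures $(W_{j,k}\circ\varphi)\,\mu$ have total masses in $[\frac14,\frac94]$. They therefore have a non-zero subsequential weak limit $\nu$. If $A$ has level $k^2$ with $k$ large, then $M_{j,k}(\varphi,A)\le2^{-sk^2}$, so \eqref{eqn-sqrt} gives $M_{j,k'}(\varphi,A)\le C2^{-sk^2}$ for all $k'\ge k$. Hence $\nu(A)\le|A|^{s-o(1)}$ for all intervals $A$, and the support of $\nu$ has dimension at least $s$. If $y$ is in this support, then $y\in Y\cap J$ and $|\Delta_k(\varphi(y))|\le1$ for all $k>j$. This gives the required asymptotics at $x=\varphi(y)$ along the squares, and then for all $n$ by \eqref{eqn-unif}.
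\end{proof}

Next we cover each $Y_\varphi$ by intervals of small quantum size, apart from a sparse exceptional set.

\begin{prop}\label{prop-cover}
Let $\mcl F$ be a family with domain $J$, let $a\in(0,a_*)$ satisfy $\lambda(a)>d_J$, and put $\theta:=(\lambda(a)-d_J)/32$. Almost surely, for every $\varphi\in\mcl F$ there are collections of dyadic intervals $\mcl I$ and $\mcl B_N$, $N\in\{2,4,8,\dots\}$, with the following properties.
\begin{enumerate}[(i)]
\item $\sum_{I\in\mcl I}(q_I^*)^a<\infty$.
\item $\mcl B_N$ consists of at most $C\big(1+N^{-1}\log\mcl N(\mcl F,4^{-N})\big)$ intervals of level $\lfloor\theta N\rfloor$.
\item $\mcl I$ covers $Y_\varphi\setminus E$ infinitely often, where $E$ is the set of points which lie in a member of $\mcl B_N$ for infinitely many $N$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $d:=\lambda(a)-16\theta>d_J$. There are sets $Y_n\subset J$ with $\#Y_n\le C2^{dn}$ such that each point of $Y\cap J$ is within $2^{-n}$ of $Y_n$ for infinitely many $n$. Fix $N$ and put $m:=\lfloor\theta N\rfloor$. For $\varphi\in\mcl F$, let $\mcl I_N(\varphi)$ consist of the dyadic intervals of each level $n\in[N,2N)$ which lie within distance $(L+1)2^{-n}$ of $\varphi(Y_n)$. At most $C2^{dn}$ of them have level $n$. For such an interval put
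\[
\widehat q_I:=e^{Z_n(x_I)-Z_m(x_I)}\sup_{I'\subset I}|I'|^Q\exp\Big(\sum_{j>n}(\xi_j,\chi_{I'})\Big).
\]
The supremum is independent of the first factor, and by scaling it has the law of $|I|^Qq^*_{[0,1)}$. By Lemma~\ref{lem-brw}(i) and \eqref{eqn-unif}, respectively,
\begin{equation}\label{eqn-qhat}
\BB E\,\widehat q_I^{\,a}\le C2^{-\lambda(a)n},\qquad q_I^*\le2^{3m+O(\sqrt N)}\,\widehat q_I .
\end{equation}

Call an interval $P$ of level $m$ \emph{bad for $\varphi$} if the sum of $\widehat q_I^{\,a}$ over the $I\in\mcl I_N(\varphi)$ contained in $P$ exceeds $2^{-8\theta N}$. This sum has expectation at most $C2^{-16\theta N}$, so $P$ is bad with probability at most $C2^{-8\theta N}$. The event depends only on the layers $j>m$ in the strip over $P$, and only $C2^{\theta N}$ intervals $P$ are relevant. Among any $2B$ intervals of level $m$ there are $B$ pairwise non-adjacent ones. So for large $N$ the probability that at least $2B$ intervals are bad for $\varphi$ is at most
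\[
(C2^{-7\theta N})^B\le2^{-\theta NB}.
\]
Take $B=B_N:=1+\lceil(\theta N)^{-1}\log_2\mcl N(\mcl F,4^{-N})\rceil$ and fix a minimal $4^{-N}$-net of $\mcl F$. By Borel--Cantelli, a.s.\ for all large $N$ each element of the net has fewer than $2B_N$ bad intervals.

Given $\varphi\in\mcl F$ and such an $N$, let $\varphi_N$ be the nearest element of the net. Let $\mcl B_N$ be the set of intervals which are bad for $\varphi_N$, and include in $\mcl I$ those members of $\mcl I_N(\varphi_N)$ which do not lie in one of them. For the finitely many other $N$ let $\mcl B_N$ be empty. Then (ii) holds. By \eqref{eqn-qhat}, the contribution of $N$ to the sum in (i) is at most $C2^{\theta N+3\theta N-8\theta N+O(\sqrt N)}$, which gives (i). Finally, if $y\in J$ is within $2^{-n}$ of $Y_n$ and $n\in[N,2N)$, then the interval of level $n$ containing $\varphi(y)$ belongs to $\mcl I_N(\varphi_N)$. This gives (iii).
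\end{proof}

\subsection{The dimension formula for chordal SLE at a fixed time}\label{sec-fixed}

In this subsection $F=f_t^{-1}$ and $h$ are as in (F1), with the additive constant fixed so that $h$ has average zero on the unit semicircle. By (F1) we can enlarge the probability space so that it carries the layers $\xi_j$ and
\begin{equation}\label{eqn-coupling}
h\circ F+Q\log|F'|=\Xi+(\text{a continuous function on }\overline{\BB H}\setminus\{0\}).
\end{equation}
The map $F$ is independent of $h$, but not of the layers. Define the Euclidean position and size of the image of $I$ by
\[
w_I:=F(z_I),\qquad r_I:=|I|\,|F'(z_I)| .
\]
By the Koebe theorems, $r_I$ is comparable to the distance from $w_I$ to $\bdy H_t$, and the balls $B(w_I,r_I/16)$ are disjoint. Moreover, if $I'$ is a child of $I$, then $r_{I'}$ is comparable to $r_I$ and $|w_I-w_{I'}|\le Cr_I$.

\begin{lem}\label{lem-geom}
Almost surely, the following hold for each rational interval $J_0$ with $0\notin J_0$ and $F(J_0)\subset\BB H$. Here $I$ ranges over dyadic subintervals of $J_0$, and $o(1)$ refers to the limit $|I|\to0$.
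\begin{enumerate}[(a)]
\item $q_I=r_I^{Q+o(1)}e^{h_{r_I}(w_I)}$, and $r_I^{Q+\sqrt3+o(1)}\le q_I\le r_I^{Q-\sqrt3-o(1)}$.
\item If $x\in I$, $R\le\frac12$, and $r_{I'}\le R$ whenever $x\in I'\subset I$, then $|F(x)-w_I|\le CR\log^4R^{-1}$.
\item For small $I$ we have $\diam F(I)\le(|I|^{Q-2}/n(I))^{c_0}$, where $c_0:=1/(8Q+16)$.
\item If $A$ lies in the interior of $J_0$ and $\dH F(A)<\alpha$, then some collection $\mcl I$ with $\sum_{I\in\mcl I}r_I^\alpha<\infty$ covers $A$ infinitely often.
\end{enumerate}
\end{lem}

For $\kappa=4$, part (c) is a weak form of the theorem of \cite{kms}. Note that (b), (c), and (d) are statements about $F$ alone.

\begin{proof}
Condition on $F$. The set $F(J_0\times[0,2])$ is a compact subset of $\BB H$, and each Whitney square contains boundedly many of the points $w_I$. So (F2) gives
\begin{equation}\label{eqn-count}
\#\{I:r_I\ge r\}\le r^{-\Phi_\kappa(1)-o(1)}\le r^{-3/2-o(1)}.
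\end{equation}

(a) Test \eqref{eqn-coupling} against $\chi_I$. Since $\log|F'|$ is harmonic,
\[
\log q_I=Q\log r_I+(h,F_*\chi_I)+O(1).
\]
The probability measure $F_*\chi_I$ is supported in $B(w_I,Cr_I)$ and has density $O(r_I^{-2})$. Hence $(h,F_*\chi_I)-h_{r_I}(w_I)$ is Gaussian with bounded mean and variance. Also, $h_{r_I}(w_I)$ is Gaussian with bounded mean and variance $\log r_I^{-1}+O(1)$. By \eqref{eqn-count} and Borel--Cantelli, the first variable is $O(\sqrt{\log r_I^{-1}})$ and the second has absolute value at most $(\sqrt3+o(1))\log r_I^{-1}$.

(b) By (a), $S_I\ge\log q_I\ge(Q+2)\log r_I$ for all but finitely many $I$. By Lemma~\ref{lem-brw}(iii), for $r\le\frac12$ each point lies in at most $C\log^4r^{-1}$ intervals with $r_I\ge r$. Therefore
\[
|F(x)-w_I|\le C\sum_{I':\,x\in I'\subset I}r_{I'}\le C\sum_{i\ge0}2^{-i}R\log^4(2^{i+1}/R)\le CR\log^4R^{-1}.
\]

(c) Let $R:=\max_{I'\subset I}r_{I'}$. For small $I$ we have $\diam F(I)\le R^{1/2}$ by (b). We also have $R^{Q+2}\le q_I^*\le|I|^{Q-2}n(I)^{-1/4}$ by (a) and Lemma~\ref{lem-brw}(ii).

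(d) Choose $\alpha'\in(\dH F(A),\alpha)$ and small balls $B(v_i,R_i)$ with $\sum R_i^{\alpha'}<\infty$ which cover $F(A)$ infinitely often. Let $\mcl I_i$ be the set of $I$ with $R_i<r_I\le CR_i$ and $|w_I-v_i|\le CR_i\log^4R_i^{-1}$, for a large constant $C$. Comparing areas gives $\#\mcl I_i=O(\log^8R_i^{-1})$. So $\mcl I:=\bigcup_i\mcl I_i$ satisfies $\sum_{\mcl I}r_I^\alpha<\infty$. If $x\in A$, $F(x)\in B(v_i,R_i)$, and $i$ is large, then by (b) the shortest $I\ni x$ with $r_I>R_i$ belongs to $\mcl I_i$. Since $R_i\to0$, this yields infinitely many members of $\mcl I$ containing $x$.
\end{proof}

Say that a map $\Psi$ is \emph{$Y$-regular at} $x\in\BB R$ if $\dH\Psi(Y\cap O)=\Phi_\kappa(\dH(Y\cap O))$ for all open sets $O$ contained in some neighborhood of $x$. If $\Psi$ is $Y$-regular at each point of an open set $O$, then this identity holds for $O$ itself, by countable stability of dimension and the monotonicity and continuity of $\Phi_\kappa$.

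\begin{prop}\label{prop-fixed}
Fix an admissible class. Almost surely, for every $\varphi$ in the class, $F\circ\varphi$ is $Y$-regular at each interior point $x$ of its domain with $F(\varphi(x))\in\BB H$.
\end{prop}

\begin{proof}
By countable stability, it is enough to show that
\begin{equation}\label{eqn-fixed}
\dH F(Y_\varphi)=\Phi_\kappa(d_J)
\end{equation}
for every $\varphi$ in the class which maps its domain $J$ into the interior of an interval $J_0$ as in Lemma~\ref{lem-geom}. (The single point $\varphi^{-1}(0)$ does not affect dimensions.)

The order of the quantifiers matters. Decompose the class into families as in Definition~\ref{def-class}; if $\kappa\ne4$, do so once for each rational $\delta>0$. With probability one, \eqref{eqn-unif}, (F6), and the conclusions of Lemma~\ref{lem-geom} and Propositions~\ref{prop-thick} and~\ref{prop-cover} hold for all of these families and all relevant rational $a$. For a.e.\ realization of $F$, this event has conditional probability one. Fix such a realization, and \emph{then} fix any $\varphi$. The set $\Gamma:=F(Y_\varphi)$ is now deterministic, while $h$ still has its original law. Since \eqref{eqn-fixed} does not involve $h$, we are free to discard null sets of $h$ which depend on $\varphi$.

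\medskip\noindent\emph{Lower bound.} We may assume that $d_J>0$. Let $a\in(0,a_*)$ be rational with $\lambda(a)<d_J$, and suppose that $\dH\Gamma<\alpha<aQ-a^2/2$. Lemma~\ref{lem-geom}(d) gives a deterministic collection $\mcl I$ with $\sum_{\mcl I}r_I^\alpha<\infty$ which covers $Y_\varphi$ infinitely often. For small $I$,
\[
\BB E\Big[\big(r_I^Qe^{h_{r_I}(w_I)}\big)^a\,\Big|\,F\Big]\le Cr_I^{aQ-a^2/2}.
\]
Together with Lemma~\ref{lem-geom}(a), this shows that $\sum_{\mcl I}q_I^a<\infty$ a.s. Let $T\subset Y_\varphi$ be the set in Proposition~\ref{prop-thick}. By \eqref{eqn-unif}, $q_I=|I|^{Q-2a+o(1)}$ as $I$ shrinks to a point of $T$. So for each $\ep>0$, the $I\in\mcl I$ with $|I|^{Q-2a+\ep}\le q_I$ cover $T$ infinitely often. It follows that
\[
\dH T\le a(Q-2a)=\lambda(a)-a^2<d_J-a^2,
\]
which contradicts Proposition~\ref{prop-thick}. Thus $\dH\Gamma\ge aQ-a^2/2$. Now let $\lambda(a)\uparrow d_J$ and use \eqref{eqn-param}.

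\medskip\noindent\emph{Upper bound.} Each $x\in Y_\varphi$ lies in infinitely many $I$ for which Lemma~\ref{lem-geom}(b) applies with $R=r_I$. So \eqref{eqn-count} gives $\dH\Gamma\le\Phi_\kappa(1)$, and we may assume that $d_J<1$. Let $a\in(0,a_*)$ be rational with $\lambda(a)>d_J$. Let $\theta,\mcl I,\mcl B_N,E$ be given by Proposition~\ref{prop-cover} for a family containing $\varphi$; we keep only the intervals contained in $J_0$. If $\kappa\ne4$, we use a family with $2\delta<c_0\lambda(a)\theta(Q-2)$. This is possible since $\theta$ does not depend on the family. By Lemma~\ref{lem-geom}(c),
\[
\sum_N\sum_{P\in\mcl B_N}(\diam F(P))^{\lambda(a)}\le C\sum_{N\in\{2,4,8,\dots\}}\#\mcl B_N\,\Big(\frac{2^{-(Q-2)\theta N}}N\Big)^{c_0\lambda(a)}<\infty,
\]
because $\#\mcl B_N=O(1)$ if $\kappa=4$ and $\#\mcl B_N=O(4^{\delta N})$ if $\kappa\ne4$. Hence $\dH F(E)\le\lambda(a)$.

Let $\Gamma_a$ be the set of $a$-thick points of $h$ in $\Gamma$, and let $w\in\Gamma_a\setminus F(E)$. Then $w=F(x)$ for some $x$ which lies in infinitely many $I\in\mcl I$. For such an $I$, choose $I'\subset I$ maximizing $r:=r_{I'}$. By Lemma~\ref{lem-geom}(b), both $\diam F(I)$ and $|w-w_{I'}|$ are at most $Cr\log^4r^{-1}$. By Lemma~\ref{lem-geom}(a), (F6), and the thickness of $w$, for each $\ep>0$ and all small enough such $I$,
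\[
q_I^*\ge q_{I'}=r^{Q-a+o(1)}\ge(\diam F(I))^{Q-a+\ep}.
\]
So the sets $F(I)$ with $I\in\mcl I$ and $(\diam F(I))^{Q-a+\ep}\le q_I^*$ cover $\Gamma_a\setminus F(E)$ infinitely often. Since $\sum_{\mcl I}(q_I^*)^a<\infty$, this set has dimension at most $a(Q-a)=\lambda(a)$. Therefore $\dH\Gamma_a\le\lambda(a)$, and (F5) gives $\dH\Gamma\le\lambda(a)+a^2/2$. Now let $\lambda(a)\downarrow d_J$ and use \eqref{eqn-param}.
\end{proof}

\begin{remark}\label{remark-random}
The null set of realizations of $F$ discarded above is defined by Borel--Cantelli events which involve only the fields and the countably many nets. It thus depends measurably on these nets. By Fubini's theorem, Proposition~\ref{prop-fixed} also holds for a random class which, together with measurably chosen nets, is independent of $F$. The random classes below are described by finitely many parameters, and their nets are obtained by discretizing the parameters.
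\end{remark}

\subsection{Proof of Theorems~\ref{thm-main},~\ref{thm-rho}, and~\ref{thm-smooth}}

The idea is to write $g$ locally as a fixed-time chordal map, preceded by a member of an admissible class and followed by a map which is conformal in a full neighborhood. If $\kappa\ne4$, let $\mcl G$ be the class of all $C^\infty$ maps with non-vanishing derivative. If $\kappa=4$, let $\mcl G$ be any finite-dimensional class independent of $\eta$. Put $\Sigma=\emptyset$ for ordinary SLE$_\kappa$, which has no collision times. We will prove the following statement.
\begin{itemize}
\item[($*$)] Almost surely, for all $t$, $U$, and $g$ there is a countable set $\mcl C$ such that each $x\in\BB R$ with $g(x)\in\eta_t\setminus(\Sigma\cup\mcl C)$ has two properties. It is an interior point of $g^{-1}(\eta_t\setminus\Sigma)$. Moreover, $g\circ\varphi$ is $Y$-regular at $\varphi^{-1}(x)$ for every $\varphi\in\mcl G$ with $x$ in the interior of its range.
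\end{itemize}
By (F4), both $\mcl C$ and $g^{-1}(\mcl C)$ have dimension zero. So ($*$) implies all three theorems; for the first two we take $\varphi$ to be the identity.

\begin{proof}[Proof of $(*)$ for ordinary SLE$_\kappa$]
\emph{Step 1: short pieces of the curve.} For rational $u$ and rational $s>0$, let $v\in(u,T_u)$ be the time at which the hull of $f_u(\eta([u,v]))$ has half-plane capacity $2s$, if there is such a time. These stopping times are dense in $(u,T_u)$. Put $G:=f_u\circ f_v^{-1}$.

Consider the maps $f_v\circ g$, where $t>v$ and $g$ maps $\BB H$ conformally onto a component $U\subset H_v$ of $D\setminus\eta_t$. Let $\mcl F_v$ be the class of their restrictions to rational intervals in a real neighborhood of which they are real-valued. By Schwarz reflection, these restrictions are analytic with non-vanishing derivative. We claim that a.s., for all of our pairs $(u,v)$, all $\psi\in\mcl F_v$, and all $\varphi\in\mcl G$,
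\begin{equation}\label{eqn-piece}
G\circ\psi\circ\varphi\text{ is $Y$-regular at each interior point of its domain which it maps into }\BB H.
\end{equation}
Indeed, $G=\widehat F\circ M$, where $M$ is a M\"obius map and, by (F7), the law of $\widehat F$ is absolutely continuous with respect to that of the chordal map $F$ at time $s$. If $\kappa\neq4$, then $M\circ\psi\circ\varphi$ is smooth and \eqref{eqn-piece} follows from Proposition~\ref{prop-fixed}.

Suppose that $\kappa=4$. The class $\mcl F_v$ is determined by $f_v(\eta|_{[v,\infty)})$, so it is independent of the curve up to time $v$. By Remark~\ref{remark-random}, applied to the class of all compositions $M\circ\psi\circ\varphi$ with $M$ an arbitrary M\"obius map, it remains to check that $\mcl F_v$ is finite-dimensional. The domain $f_v(U)$ is either one of the countably many complementary components of the whole curve $f_v(\eta|_{[v,\infty)})$, or one of the domains of its Loewner chain. So, up to M\"obius maps, $f_v\circ g$ is either one of countably many maps or the inverse of one of the uncentered Loewner maps $\widehat g_r$, $r\geq0$, of this curve. Let $A$ be a compact boundary arc disjoint from the closure of the hull at time $r_0$. By the Loewner equation, the maps $\widehat g_r|_A$ for $r\le r_0$ are uniformly bi-Lipschitz and depend on $r$ in a Lipschitz manner. The same is then true of their inverses. Countably many pairs $(A,r_0)$ suffice, so $\mcl F_v$ is finite-dimensional. This proves \eqref{eqn-piece}.

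\medskip\noindent\emph{Step 2: locating a boundary point in time.} Fix $t,U,g$, and let $\tau:=\sup\{r\le t:U\subset H_r\}$. If $\tau<t$, then $U$ is disconnected from the target at time $\tau$, and afterwards the curve stays in $\overline{H_\tau}$. So in all cases $U$ is a component of $D\setminus\eta_\tau$.

Let $x\in\BB R$ with $w:=g(x)\in\eta_t$. Say that $x$ is \emph{settled at time $r$} if $g$ maps a real neighborhood of $x$ into $\bdy D\cup\eta_r$. This property is monotone in $r$ and holds at time $\tau$. Let $\sigma\le\tau$ be the infimum of the times at which it holds. We claim that $w=\eta(\sigma)$.

If not, then $\eta$ avoids a neighborhood of $w$ at all times close to $\sigma$. If $\sigma$ is not the initial time, it follows that $x$ is settled before $\sigma$, which is impossible. If $\sigma$ is the initial time, it follows that $g$ maps a neighborhood of $x$ into $\bdy D$. By reflection, $U$ then contains all points of $D$ near $w$. This is also impossible, because $\eta_t$ is the closure of $\eta_t\cap D$.

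We put the starting point of $\eta$ and the point $\eta(\tau)$ in $\mcl C$. We may then assume that $\sigma$ lies strictly between the initial time and $\tau$.

\medskip\noindent\emph{Step 3: conclusion.} By (F7), one of the pairs from Step 1 satisfies $u<\sigma<v<\tau\wedge T_u$. Then $U\subset H_v$ and
\[
g=f_u^{-1}\circ G\circ\psi,\qquad\psi:=f_v\circ g .
\]
We add the countably many points $f_v^{-1}(\infty)$ to $\mcl C$. Since $x$ is settled at time $v$, the map $\psi$ is then real-valued near $x$, so its restriction to a small rational interval around $x$ is in $\mcl F_v$. Since $x$ is not settled at time $u$, the point $G(\psi(x))$ lies in the closure of $\bdy G(\BB H)\cap\BB H$. By (F3) and (F7), it either lies in $\BB H$ or is one of at most three real points determined by $(u,v)$. We add the images of these points under $f_u^{-1}$ to $\mcl C$. In the remaining case $f_u^{-1}$ is conformal near $G(\psi(x))$, so \eqref{eqn-piece} gives the regularity asserted in ($*$). Also $w\in D$, so $g$ maps a neighborhood of $x$ into $\bdy U\cap D\subset\eta_t$.
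\end{proof}

\begin{proof}[Proof of $(*)$ for the processes of Theorem~\ref{thm-rho}]
At collision times the curve lies in $\Sigma$. So if $w\notin\Sigma$, then the time $\sigma$ of Step 2 is not a collision time. The union of $\Sigma$ and the endpoints of $\eta$ is closed, and we put the endpoints in $\mcl C$. Steps 2 and 3 therefore apply, provided that for each rational non-collision time $u$ we have \eqref{eqn-piece} for a countable dense set of times $v\in(u,T_u)$. For $\kappa\neq4$, Step 1 applies unchanged.

For $\kappa=4$ we choose the times $v$ differently, in order to recover independence. Let $\Theta_r$ be the ratio of the images of the two force points under $f_r$ in the chordal case, and the angle between the driving function and the force point in the whole-plane case. Away from collision times, $\Theta$ is continuous and is constant on no interval. So the stopping times
\[
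v=\inf\{r\ge r_0:\Theta_r=\vartheta\},\qquad r_0,\vartheta\in\BB Q,
\]
are dense in $(u,T_u)$. At such a time, in the chordal case, we rescale $f_v$ so that the left force point is sent to $-1$. By the strong Markov property and scaling, $\mcl F_v$ is independent of the curve up to time $v$. It is finite-dimensional as in Step 1.

Replacing $\mcl F_v$ by a copy independent of $(\eta,\mcl G)$ does not change its joint law with $\mcl G$ and the curve stopped at $v$. After this replacement, \eqref{eqn-piece} follows from (F7) and the statement ($*$) for ordinary chordal SLE$_4$, applied to the class of compositions $\psi\circ\varphi$. Here we use that ($*$) covers all times and all conformal maps, and that by (F4) its countable exceptional set does not affect $Y$-regularity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-sharp}}

We work in the coupling \eqref{eqn-coupling}, and take an interval $J_0$ as in Lemma~\ref{lem-geom}. We will construct a random Cantor set $E\subset J_0$ on which the field is nearly as large as possible over long ranges of scales. We then move $E$ into a deterministic set by erasing some binary digits.

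\begin{proof}[Proof of Theorem~\ref{thm-sharp}]
\emph{Step 1: construction of $E$.} Let $b\ge2$ and $K_j>b$, $j\ge2$, be integers to be specified in Step 3. By Proposition~\ref{prop-thick} for the identity map and an interval, for each $a\in(0,1)$ there is a.s.\ an $x\in[0,1)$ with $Z_n(x)=(2a+o(1))n\log2$. Taking $a$ close to $1$, we see that for fixed $j$
\begin{equation}\label{eqn-success}
\BB P\big(\exists x\in[0,1):\ Z_n(x)\ge(2n-m)\log2\text{ for all }n\le K_jm\big)\to1\quad\text{as }m\to\infty.
\end{equation}
Put $\ell_1:=1$. Inductively choose an integer $m_j\ge j(\ell_{j-1}+K_j)$ for which this probability is at least $\frac12$, and put $\ell_j:=K_jm_j$.

A \emph{$j$-candidate} is an interval of level $bm_j$ whose left endpoint is in $2^{-m_j}\BB Z$. It is \emph{successful} if it contains a point $x$ with
\begin{equation}\label{eqn-witness}
Z_n(x)-Z_{bm_j}(x)\ge\big(2(n-bm_j)-m_j\big)\log2\qquad\text{for all }n\in[bm_j,\ell_j].
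\end{equation}
In this case we \emph{select} the leftmost interval of level $\ell_j$ containing such a point. The $j$-candidates are successful independently, each with probability at least $\frac12$ by scaling. By Hoeffding's inequality, a.s.\ for all large $j$ at least a quarter of the $j$-candidates are successful in each interval of level $\ell_{j-1}$ within a given bounded set.

The selected intervals of level $\ell_j$ are determined by the first $\ell_j$ layers. Within a bounded set, they contain at most $C2^{m_j+n-\ell_j}$ intervals $I$ of level $n\ge\ell_j$. By a union bound, a.s.\ for all large $j$, all of these $I$ satisfy
\begin{equation}\label{eqn-after}
Z_n(x_I)-Z_{\ell_j}(x_I)\ge-2(m_j+n-\ell_j).
\end{equation}

Take $j_0$ large, and start from one interval of level $\ell_{j_0-1}$ in the interior of $J_0$. For $j\ge j_0$, form generation $j$ by keeping exactly $\frac14\,2^{m_j-\ell_{j-1}}$ selected intervals of level $\ell_j$ inside each interval of generation $j-1$. Let $E$ be the set of points which lie in an interval of every generation. Let $\nu$ be the probability measure on $E$ which gives equal mass to the intervals of each generation.

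\medskip\noindent\emph{Step 2: the dimension of $F(E)$.} Let $I$ meet $E$ and have level $n\in[m_j,m_{j+1}]$, and put $n^+:=(n-\ell_j)_+$. By construction,
\[
-\log_2\nu(I)\ge(1-o(1))(m_j+n^+).
\]
We bound $X_I$ from below by using \eqref{eqn-unif} up to level $bm_j$, \eqref{eqn-witness} between levels $bm_j$ and $\ell_j$, and \eqref{eqn-after} beyond level $\ell_j$. The errors $O(\sqrt n)$ in \eqref{eqn-unif} are $o(m_j+n^+)$, since $m_j\ge jK_j$. So for large $j$
\[
-\log_2q_I\le(Q-2)K_jm_j+C_0b\,(m_j+n^+),
\]
where $C_0$ is deterministic and depends only on $Q$. Suppose that $\Lambda:=\sup_j(Q-2)K_j+C_0b$ is finite. Then Lemma~\ref{lem-geom}(a) gives
\[
\nu(I)\le q_I^{1/\Lambda-o(1)}\le r_I^{(Q-\sqrt3)/\Lambda-o(1)}.
\]
A collection with $\sum\nu(I)<\infty$ cannot cover $E$ infinitely often. So Lemma~\ref{lem-geom}(d) yields
\begin{equation}\label{eqn-big}
\dH F(E)\ge(Q-\sqrt3)/\Lambda .
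\end{equation}
Note that $F(E)\subset\eta_t$, because $F(J_0)\subset\BB H$.

\medskip\noindent\emph{Step 3: the diffeomorphism.} Let $p_j\in[bm_j,\ell_j)$ be integers. Setting the binary digits in positions $(p_j,\ell_j]$ to zero translates each interval of generation $j$ by at most $2^{-p_j}$. These intervals are at distance at least $2^{-m_j-1}$ from each other. So on their union this operation is $x\mapsto x-\psi_j(x)$, for a smooth compactly supported $\psi_j$ with
\[
\|\psi_j\|_{C^k}\le C_k2^{km_j-p_j}\qquad\text{for every }k.
\]
In both cases below these bounds are summable for $k=1$. So for large $j_0$ the map $\psi:=\operatorname{id}-\sum_{j\ge j_0}\psi_j$ is a $C^1$ diffeomorphism of $\BB R$. On $E$ it erases all of these blocks of digits. Put $\varphi:=\psi^{-1}$.

For (a), take $b=k+1$, $p_j=bm_j$, and $K_j=K$ for a large constant $K$. Then $\varphi$ is a $C^k$ diffeomorphism. Let $Y$ be the set of numbers whose digits in positions $(m_j,Km_j]$ vanish for all large $j$, so that $\dH Y\le1/K$. The points of $E$ already have zeros in positions $(m_j,bm_j]$. Hence $E\subset\varphi(Y)$. Since $Q-\sqrt3>Q-2\geq0$, for large $K$ we get from \eqref{eqn-big}
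\[
\dH F(E)\ge\frac{Q-\sqrt3}{(Q-2)K+C_0b}>\Phi_\kappa(1/K)\ge\Phi_\kappa(\dH Y),
\]
where we used that $\Phi_\kappa(1/K)=1/K+O(K^{-2})$.

For (b) we have $Q=2$. Take $b=2$, $p_j=jm_j$, and $K_j=j^2$. Then $\varphi$ is a $C^\infty$ diffeomorphism and $\Lambda=2C_0$. Let $Y$ be the set of numbers whose digits in positions $(jm_j,j^2m_j]$ vanish for all large $j$. Then $\dH Y=0$ and $E\subset\varphi(Y)$, whereas $\dH F(E)>0$ by \eqref{eqn-big}.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Can the set $\Sigma$ be dropped from Theorem~\ref{thm-rho} for all values of the weights? Our reduction to chordal SLE$_\kappa$ does not apply at collision times.
\item For $\kappa=4$, does the formula hold simultaneously for all real-analytic images of $Y$? Bounded sets of analytic maps have $\log\mcl N$ of order $\log^2\ep^{-1}$, so they are covered neither by Proposition~\ref{prop-fixed} nor by Theorem~\ref{thm-sharp}(b).
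\item Fix $\kappa\neq4$ and $d\in(0,1)$. What is the infimum of the real $k\geq1$ such that, for each Borel set $Y$ of dimension $d$, the identity $\dH g(\varphi(Y))=\Phi_\kappa(d)$ a.s.\ holds for all $C^k$ diffeomorphisms $\varphi$ with $g(\varphi(Y))\subset\eta_t$? The sets used for Theorem~\ref{thm-sharp}(a) have dimension at most of order $1/k$.
\end{enumerate}

\end{document}
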